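\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Instantons and the Strominger system in dimension 7]{$\G$-instantons on arbitrary $\SU(2)$-bundles and the Strominger system in dimension $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $\SU(2)$-bundle over a closed spin $7$-manifold carries an irreducible $\G$-instanton for some cocalibrated $\G$-structure of pure type $W_3$. We deduce that the Strominger system in dimension $7$, with a freely chosen metric connection on the tangent bundle, is solvable if and only if the anomaly vanishes in cohomology. In particular, it has solutions with non-zero flux and prescribed dilaton on every closed spin $7$-manifold.
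\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A supersymmetric compactification of the heterotic string on a spin $7$-manifold $M$ involves a metric $g$, a $3$-form $H$, a dilaton function $\Phi$, a non-zero spinor field $\Psi$ and a gauge field $A$. Following Strominger \cite{St}, one imposes the Killing spinor equations
\begin{equation}\label{ks}\tag{$*$}
\nabla\Psi=0,\qquad (d\Phi-\tfrac12H)\cdot\Psi=0,\qquad F_A\cdot\Psi=0,
\end{equation}
where $\nabla$ is the metric connection with torsion $H$, and the anomaly cancellation
\begin{equation}\label{an}\tag{$**$}
dH=\frac{\alpha'}{4}\big(\tr R_D\wedge R_D-\tr F_A\wedge F_A\big).
\end{equation}
Here $\alpha'\ne0$ is a constant and $R_D$ is the curvature of a metric connection $D$ on $TM$. Several choices of $D$ are in use (see \cite{FIUV}). We count $D$ among the unknowns and call \eqref{ks}, \eqref{an} the \emph{Strominger system}.

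Friedrich and Ivanov \cite{FI} showed that the solutions of the first two equations are the conformal changes of cocalibrated $\G$-structures of pure type $W_3$. The third equation says that $A$ is a $\G$-instanton. Their description leaves open which compact manifolds and which bundles carry solutions. Compact solutions of the system, or of its variant with a cosmological constant, have been found on nilmanifolds \cite{FIUV} and on torus bundles over K3 surfaces and orbifolds \cite{CGT,FGM}. The most general existence theorem we know is due to Clarke, Garcia-Fernandez, Moreno and Tipler \cite{CGMT}. It starts from a parallel $\G$-structure and assumes that an acyclic instanton is given.

Instantons cannot be avoided, since \eqref{an} forces $A$ to be non-flat whenever the real class $p_1(M)$ is non-zero. There is no analogue of the Donaldson--Uhlenbeck--Yau theorem in dimension $7$, and the gluing theorems \cite{SW,Wa} require special geometric input. Our first main result shows that for $\SU(2)$ there is no topological obstruction. Throughout, closed manifolds are connected.

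\begin{thm}\label{th1}
Let $M$ be a closed spin $7$-manifold and $P$ a principal $\SU(2)$-bundle over $M$. Every $\G$-structure on $M$ is homotopic to a non-parallel cocalibrated $\G$-structure of pure type $W_3$ for which $P$ carries a smooth $\G$-instanton with holonomy $\SU(2)$.
\end{thm}

Our second main result settles the existence problem for the Strominger system. The trace of $F_A\wedge F_A$ is taken in the real vector bundle $E=P\times_{\SU(2)}\R^4$.

\begin{thm}\label{th2}
For $M$ and $P$ as above, the following are equivalent:
\begin{enumerate}
\item $p_1(M)=p_1(E)$ in $H^4(M;\R)$;
\item for some $\alpha'\neq0$ the Strominger system has a solution with gauge field on $P$;
\item for every $\alpha'\ne0$ and every smooth function $\Phi$ it has a smooth solution with dilaton $\Phi$, with $H\not\equiv0$, and with a gauge field on $P$ of holonomy $\SU(2)$.
\end{enumerate}
Every closed spin $7$-manifold carries a bundle $P$ satisfying these conditions.
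\end{thm}

The same existence criterion follows for all $\Spin(32)$-bundles and all $E_8$-bundles (Corollary~\ref{cor}).

There is one limitation. By Ivanov's theorem \cite{Iv}, a solution of \eqref{ks}, \eqref{an} satisfies the heterotic equations of motion exactly when $D$ is also an instanton. This stronger condition is the one studied in \cite{CGMT,CGT,FGM}. Our connection $D$ is not an instanton, and we do not know whether Theorem~\ref{th2} remains true under that condition. Theorem~\ref{th1} does not involve $D$.

To prove Theorem~\ref{th1} we place the basic instanton of $\R^4$ in the normal spaces of a framed $3$-manifold $Y\subset M$ representing $P$. This picture is due to Donaldson and Segal \cite{DS}. Walpuski \cite{Wa} realized it for parallel structures, assuming a suitable associative submanifold and Fueter section. We use instead a cocalibrated model with a cylindrical end, which exists for every $Y$ and on which the instanton is an exact solution. The main step is to show that all obstructions to gluing can be removed by exact changes of the $4$-form. The idea of varying the geometry for this purpose goes back to Freed and Uhlenbeck \cite{FU}, and the analysis on the neck follows \cite{Do}. Sections~\ref{s5} and~\ref{s6} prove two auxiliary flexibility statements, for the pure type condition and for the Pontryagin form.

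\section{General properties of cocalibrated $\G$-structures}

On $\R^4$ we use the self-dual forms
\[
\omega_1=e_{13}-e_{24},\qquad \omega_2=-e_{14}-e_{23},\qquad \omega_3=e_{12}+e_{34}.
\]
In an adapted frame, the fundamental form of a $\G$-structure and its dual are
\begin{equation}\label{std}
\begin{aligned}
\varphi&=e_{567}+\Theta,\qquad \Theta=e_5\wedge\omega_1+e_6\wedge\omega_2+e_7\wedge\omega_3,\\
\psi=*\varphi&=e_{1234}+e_{67}\wedge\omega_1+e_{75}\wedge\omega_2+e_{56}\wedge\omega_3 .
\end{aligned}
\end{equation}
Such $4$-forms are called \emph{positive}; this is an open condition. Once the orientation is fixed, $\psi$ determines $\varphi=\varphi(\psi)$. The differential $J$ of the map $\psi\mapsto\varphi(\psi)$ equals $*$ on $\Lambda^4_7$ and $-*$ on $\Lambda^4_{27}$ (see \cite[\S10.3]{Jo}).

The structure is \emph{cocalibrated} if $d\psi=0$, and it is then \emph{of pure type} $W_3$ if $\varphi\wedge d\varphi=0$. A connection is a \emph{$\G$-instanton} if $F_A\wedge\psi=0$. This condition is conformally invariant, and it is equivalent to $F_A\cdot\Psi=0$ for the canonical spinor. For a $2$-form $f$,
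\begin{equation}\label{sq}
f\wedge\psi=0\quad\Longrightarrow\quad f\wedge f\wedge\varphi=-|f|^2\vol .
\end{equation}

\begin{thm}[see {\cite[Theorem 1.2, Proposition 3.1]{FI}}]\label{tFI}
Let $\varphi$ be cocalibrated of pure type $W_3$ and let $\Phi$ be a function. The $\G$-structure $e^{-3\Phi/2}\varphi$, its canonical spinor and the torsion $H$ of its characteristic connection solve the first two equations in \eqref{ks} with dilaton $\Phi$.
\end{thm}

A $3$-form is \emph{split} if it is pointwise equivalent to $\Theta-e_{567}$. Its stabilizer is the split form of $\G$. The group $\mathrm{SO}(4)$ fixing both $\Theta$ and $e_{567}$ is a maximal compact subgroup of this stabilizer. Every closed spin $7$-manifold has an $\SU(2)$-structure \cite{FKMS}, and hence carries both $\G$-structures and split forms. We need three known applications of convex integration.

\begin{thm}\label{th}
Let $M$ be a closed spin $7$-manifold and $Y$ a closed oriented $3$-manifold.
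\begin{enumerate}
\item \emph{(\cite{CN}; relative version in \cite{Ma})} Let $U\subset M$ be a compact smooth domain with $H^4(U;\R)=0$. A positive $4$-form which is closed near $U$ is homotopic, through positive forms fixed near $U$, to a closed one.
\item \emph{(\cite{Ma})} $M$ carries a closed split $3$-form.
\item \emph{(\cite{Gr}; see \cite[Appendix A]{Sa})} Every frame of $\Lambda^2T^*Y$ is homotopic to a frame of exact forms.
\end{enumerate}
\end{thm}

Let $\eta_1,\eta_2,\eta_3$ be a coframe on $Y$, and put $\beta_i=\eta_j\wedge\eta_k$ for cyclic $(i,j,k)$. We call the coframe \emph{admissible} if the $\beta_i$ are exact and every solution $u:Y\to\Lambda^1\R^4$ of
\begin{equation}\label{fu}
\sum_i du\wedge\beta_i\wedge\omega_i=0
\end{equation}
is constant. Equation \eqref{fu} is the linear Fueter equation of the divergence-free frame corresponding to $(\beta_i)$. Salamon \cite[Lemma 2.3]{Sa} removes its non-constant solutions by adding to the frame small multiples of its commutators. Commutators of divergence-free fields correspond to exact $2$-forms. Together with Theorem~\ref{th}(3), this shows that \emph{every coframe is homotopic to an admissible one}.

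\section{The instanton along a framed $3$-manifold}\label{s3}

Fix an admissible coframe on a closed $3$-manifold $Y$ and write $\beta_i=d\tau_i$. Let $h>0$ be a smooth function on $\R^4$ with $h=|x|^{-2}$ for $|x|\ge1$. On $X_1=Y\times\R^4$ consider the closed form
\begin{equation}\label{model}
\psi_1=m\,h^2e_{1234}+h\sum_i\beta_i\wedge\omega_i+dh\wedge\sum_i\tau_i\wedge\omega_i ,
\end{equation}
where $m>0$ is a constant. In the coframe $m^{1/4}h^{1/2}e_a$, $m^{-1/4}\eta_i$, the first two terms have the standard form \eqref{std}. The last term has norm at most $Cm^{-1/2}|dh|\,h^{-3/2}$. Since $|dh|\,h^{-3/2}$ is bounded, we can fix $m$ so large that $\psi_1$ is positive.

For $|x|\geq1$ the form $\psi_1$ is invariant under dilations of $x$. With $s=\log|x|$, it is therefore translation invariant on the end $Y\times S^3\times[0,\infty)$.

Let $B$ be the basic anti-self-dual $\SU(2)$-connection on $S^4=\R^4\cup\{\infty\}$. We recall its properties from \cite{AHS}:
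\begin{itemize}
\item the map $\xi\mapsto\langle\xi,F_B\rangle$ is an isomorphism $\su(2)\to\Lambda^2_-$ at each point;
\item $\langle F_B\wedge F_B\rangle$ is a non-zero constant multiple of the round volume form;
\item the space $H^1_B=\ker d_B^+/\operatorname{im}d_B$ has dimension $5$;
\item in the radial gauge centred at $\infty$ we have $B=d+a_0$, where $a_0$ and its derivatives are $O(e^{-2s})$ in the cylindrical metric.
\end{itemize}
We pull $B$ back to $X_1$. Then $F_B\wedge\psi_1=0$.

Fix a metric on $X_1$ which is a product on the end. In this section and the next, norms and Hodge operators refer to such auxiliary metrics, and not to the metrics of the $\G$-structures.

\begin{lem}\label{rig}
Let $0<\delta<1$, and let $\alpha$ be a smooth $\su(2)$-valued $1$-form on $X_1$ with
\[
|\alpha|=O(e^{\delta s}),\qquad d_B\alpha\wedge\psi_1=0,\qquad \langle d_B\alpha\wedge F_B\rangle=0 .
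\]
Then $\alpha=d_B\chi$ for a section $\chi$ with $|\chi|=O(e^{\delta s})$.
\end{lem}

\begin{proof}
We split $f=d_B\alpha$ into parts $f^{p,q}$ of degree $p$ along $Y$ and degree $q$ along $\R^4$. The last hypothesis gives $\langle f^{p,q}\wedge F_B\rangle=0$ for each part. In particular $f^{2,0}=0$, so $\alpha$ is closed on each slice $Y\times\{x\}$.

For a loop $l$ in $Y$, put $\xi(x)=\int_{l\times\{x\}}\alpha$. Integrating $\langle f^{1,1}\wedge F_B\rangle=0$ over $l$ gives $d\langle\xi,F_B\rangle=0$. Thus $\langle\xi,F_B\rangle$ is a closed anti-self-dual form on $\R^4$. Its coefficients are harmonic and $O(|x|^{\delta-4})$, so they vanish. Hence $\xi=0$, and $\alpha$ is exact on each slice.

Both equations for $\alpha$ are unchanged when we subtract a form $d_B\chi_1$. Fix $y_0\in Y$. Subtracting such a form, with $\chi_1=0$ on $\{y_0\}\times\R^4$, we may assume that $\alpha^{1,0}=0$. The $(3,3)$-part of $f\wedge\psi_1=0$ now says that, for each $x$, the three components of $\alpha(\cdot,x)$ solve \eqref{fu}. So $\alpha$ is the pullback of a form on $\R^4$. This form is the restriction of the original $\alpha$ to $\{y_0\}\times\R^4$ and satisfies the same growth bound. The $(2,4)$-part of $f\wedge\psi_1=0$ becomes $d_B^+\alpha=0$.

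In the round metric, $|\alpha|=O(r^{-1-\delta})$, where $r$ is the distance to $\infty$. Therefore $\alpha$ is square integrable on $S^4$ and solves $d_B^+\alpha=0$ weakly there. By Hodge theory it defines a class in $H^1_B$.

The map $\alpha\mapsto d\langle\alpha\wedge F_B\rangle$ is well defined on $H^1_B$, and we claim that it is injective. Let $v$ be the gradient of a linear function on $S^4\subset\R^5$. Since $v$ is conformal, $i_vF_B\in\ker d_B^+$. Moreover,
\[
d\langle i_vF_B\wedge F_B\rangle=\tfrac12\mathcal L_v\langle F_B\wedge F_B\rangle=\tfrac12\operatorname{div}(v)\,\langle F_B\wedge F_B\rangle ,
\]
which vanishes only for $v=0$. So the map has rank $5=\dim H^1_B$, which proves the claim.

The class of $\alpha$ is therefore zero, and the original form equals $d_B\chi$ for some $\chi$. The bound on $\chi$ follows by integrating the bound on $\alpha$.
\end{proof}

For a connection $A$ and a closed positive form $\psi$ we put
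\[
\cD_A(a,\xi)=d_Aa\wedge\psi+*d_A\xi ,
\]
where $a$ is a $1$-form and $\xi$ a section, both with values in the adjoint bundle. The operator $(a,\xi)\mapsto(\cD_A(a,\xi),d_A^*a)$ is elliptic for any auxiliary metric.

Fix $p>7$. On a manifold with a cylindrical end, let $w$ be a positive function equal to $e^{\delta s}$ on the end. Let $L^p_w$ and $W^{1,p}_w$ be the spaces with norms $\|wu\|_{L^p}$ and $\|wu\|_{L^p}+\|w\nabla u\|_{L^p}$. Suppose that $\psi$ is translation invariant on the end and that $A$ tends exponentially to the trivial connection. Then the elliptic operator above is Fredholm from $W^{1,p}_w$ to $L^p_w$ for all $\delta$ outside a discrete set \cite{LM}.

It follows that $\cD_A$ has closed range of finite codimension, and a right inverse modulo operators of finite rank. By elliptic regularity, the $1$-forms $\alpha$ annihilating its range are smooth and satisfy
\begin{equation}\label{cok}
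d_A\alpha\wedge\psi=0,\qquad d_A^*\alpha=0,\qquad |\alpha|+|\nabla\alpha|=O(e^{\delta s}).
\end{equation}
We fix such a $\delta\in(0,1)$, with $\delta^2$ smaller than the first positive eigenvalue of the scalar Laplacian of $Y\times S^3$. Let $\sigma(s)$ be a smooth function equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. For $c\in\su(2)$ we regard $\sigma c$ as a section, using the gauge at infinity. Then $d_B(\sigma c)=O(e^{-2s})$.

\begin{pro}\label{inner}
There is a finite-dimensional space $\Gamma$ of smooth compactly supported $3$-forms on $X_1$ such that
\[
(a,\xi,c,\gamma)\longmapsto \cD_B(a,\xi+\sigma c)+F_B\wedge d\gamma
\]
maps $W^{1,p}_w\oplus\su(2)\oplus\Gamma$ onto $L^p_w$ and has a bounded right inverse $G_1$.
\end{pro}

\begin{proof}
Let $\alpha$ satisfy \eqref{cok} and annihilate all the forms $*d_B(\sigma c)$ and $F_B\wedge d\gamma$, with $\gamma$ compactly supported. Since the cokernel of $\cD_B$ is finite-dimensional, it suffices to prove $\alpha=0$.

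Varying $\gamma$ gives $\langle d_B\alpha\wedge F_B\rangle=0$. By Lemma~\ref{rig} and \eqref{cok}, $\alpha=d_B\chi$ with $d_B^*d_B\chi=0$ and $\chi=O(e^{\delta s})$. By the choice of $\delta$, separation of variables on the end gives
\[
\chi=c_0+c_1s+O(e^{-\delta s}),\qquad c_0,c_1\in\su(2),
\]
and this expansion may be differentiated. Green's formula yields
\[
0=\int\langle d_B\chi,d_B(\sigma c)\rangle=\vol(Y\times S^3)\,\langle c_1,c\rangle
\]
for all $c$. Hence $c_1=0$. Applying Green's formula again, we get $\int|d_B\chi|^2=0$.
\end{proof}

\section{Instantons on a prescribed bundle}\label{s4}

Let $M$, $P$ and a $\G$-structure on $M$ be given. The $7$-skeleton of $B\SU(2)$ is $S^4$, so $P$ is the pullback of the bundle of $B$ under a map $M\to S^4$. We may take this map to be the Pontryagin--Thom collapse of a framed $3$-manifold $Y\subset M$.

Add to $Y$ the framed boundaries of thin tubes $S^1\times D^3$ along a non-empty set of loops generating $\pi_1(M)$. Then join all components by framed $1$-handles. These operations preserve the framed bordism class. We may therefore assume that $Y$ is connected and that
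\begin{equation}\label{inj}
H^1(M;\R)\longrightarrow H^1(Y;\R)\quad\text{is injective.}
\end{equation}
The framing identifies a neighbourhood of $Y$ with $Y\times\R^4$.

The $\G$-structures with a fixed orientation are the sections of a bundle with fibre homotopy equivalent to $\mathrm{SO}(7)/\G=\R P^7$. Over $Y\times\R^4$, the only obstruction to a homotopy between two of them lies in $H^1(Y;\Z_2)$. Changing the coframe $\eta$ by a map $Y\to\mathrm{SO}(3)=\R P^3$ changes this obstruction by an arbitrary class. We can thus choose an admissible coframe for which \eqref{model} is homotopic to the given structure near $Y$. By Theorem~\ref{th}(1), the given homotopy class contains a closed positive form equal to $\psi_1$ on $\{|x|\le2\}$.

On $X_2=M\setminus Y$, keep this form outside $\{|x|<1\}$ and continue it over $\{0<|x|<1\}$ by dilation invariance. We obtain a closed positive form $\psi_2$ with cylindrical end $Y\times S^3\times(-\infty,0]$. We use the same product metric on this end, and the same weight $e^{\delta s}$.

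\begin{lem}\label{outer}
After a small compactly supported exact change of $\psi_2$, the operator $\cD:W^{1,p}_w\to L^p_w$ of the trivial connection on $X_2$ has a bounded right inverse $G_2$.
\end{lem}

\begin{proof}
We may work with real-valued forms. Suppose that the cokernel has dimension $k>0$, and let $\alpha\ne0$ annihilate the range. By \eqref{cok}, $\alpha$ decays exponentially, because now $s\to-\infty$ on the end.

First we show that $d\alpha\ne0$. If $\alpha$ were closed, its periods on the end would vanish. Since $H^1(X_2;\R)=H^1(M;\R)$, condition \eqref{inj} would give $\alpha=du$ with $u$ bounded. From $d^*\alpha=0$ and Green's formula we would obtain $\alpha=0$.

Let $\gamma$ be the product of $\varphi(\psi_2)$ with a non-negative bump function supported where $d\alpha\neq0$. By \eqref{sq},
\[
\int\alpha\wedge d\alpha\wedge d\gamma=\int d\alpha\wedge d\alpha\wedge\gamma\neq0 .
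\]
So $z=d\alpha\wedge d\gamma$ is not in the range of $\cD$.

Let $\cD^t$ be the operator of $\psi_2+t\,d\gamma$. The pair $(\alpha,0)$ lies in $W^{1,p}_w$, and $\cD^t(\alpha,0)=tz$. For $t\neq0$ the range of $\cD^t$ therefore contains the range of $(u,b)\mapsto\cD^tu+bz$, $b\in\R$. The latter has codimension $k-1$ at $t=0$, hence at most $k-1$ for small $t$. After at most $k$ such steps the operator is surjective.
\end{proof}

\begin{pro}\label{glue}
There exist a closed positive form $\psi$ in the given homotopy class, a closed ball $Z$ about $0$ in a finite-dimensional space of smooth $3$-forms, a number $\varepsilon>0$, and a continuous map
\[
\{\nu\in C^0(\Lambda^4T^*M):\|\nu\|_{C^0}<\varepsilon\}\longrightarrow Z,\qquad \nu\longmapsto\gamma(\nu),
\]
with the following properties.
\begin{enumerate}
\item The form $\psi+d\gamma+\nu$ is positive whenever $\gamma\in Z$ and $\|\nu\|_{C^0}<\varepsilon$.
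\item If $\nu$ is smooth and closed, then $P$ carries a smooth instanton with holonomy $\SU(2)$ for the structure $\psi+d\gamma(\nu)+\nu$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{The approximate solution.} Translate $s$ on $X_2$ so that the form given by Lemma~\ref{outer} is still invariant for $s\le0$. For large $\ell$, glue $X_1\setminus\{s>\ell\}$ to $X_2\setminus\{s<0\}$ along their boundaries. The result is $M$, with a neck $0\le s\le\ell$ and a closed positive form $\psi$ in the given homotopy class. Extend the bundle of $B$ trivially over the second piece, using the gauge at infinity. This gives $P$.

Let $A_\ell$ be the connection which equals $B$ before the neck, equals $d+\sigma(\ell-s)a_0$ on the neck, and is trivial after it. Let $w$ equal $1$, $e^{\delta s}$ and $e^{\delta\ell}$ on these three parts. We extend $\sigma c$ as a constant over the second piece. All constants $C$ below are independent of $\ell$. We have
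\begin{equation}\label{err}
\|F_{A_\ell}\wedge\psi\|_{L^p_w}\le Ce^{(\delta-2)\ell},\qquad \|F_{A_\ell}\|_{L^p_w}\le C .
\end{equation}

\emph{The linear problem.} For $u=(a,\xi,c,\gamma)\in W^{1,p}_w\oplus\su(2)\oplus\Gamma$ put
\[
\cD_\ell u=\cD_{A_\ell}(a,\xi+\sigma c)+F_{A_\ell}\wedge d\gamma .
\]
Cut $z\in L^p_w$ at $s=\ell/2$ into parts $z_1$ on $X_1$ and $z_2$ on $X_2$. Write $G_1z_1=(a_1,\xi_1,c,\gamma)$ and $G_2z_2=(a_2,\xi_2)$. The weight on $X_2$ has been multiplied by a constant, which does not affect the norm of $G_2$.

Let $\zeta_1$ fall from $1$ to $0$ on $[2\ell/3,5\ell/6]$, and let $\zeta_2$ rise from $0$ to $1$ on $[\ell/6,\ell/3]$, with $|d\zeta_i|\le C/\ell$. Set
\[
G'z=(\zeta_1a_1+\zeta_2a_2,\ \zeta_1\xi_1+\zeta_2\xi_2,\ c,\ \gamma).
\]
The difference $\cD_\ell G'z-z$ consists of three kinds of terms.
\begin{itemize}
\item The terms containing $d\zeta_i$ have norm at most $C\ell^{-1}\|z\|$.
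\item On the support of $\zeta_2$ the connection $A_\ell$ differs from the trivial one. This contributes at most $Ce^{-\ell/3}\|z\|$.
\item The form $d_{A_\ell}(\sigma c)-\zeta_1d_B(\sigma c)$ is supported in $2\ell/3\le s\le\ell$. Its norm is at most $Ce^{2(\delta-2)\ell/3}\|z\|$.
\end{itemize}
For large $\ell$, the operator $G=G'(\cD_\ell G')^{-1}$ is therefore a right inverse of $\cD_\ell$ with $\|G\|\le C$.

\emph{The non-linear problem.} With $A=A_\ell+a$ we solve
\begin{equation}\label{mon}
F_A\wedge(\psi+d\gamma+\nu)+*d_A(\xi+\sigma c)=0 .
\end{equation}
For $u=Gz$ this reads
\[
z=-F_{A_\ell}\wedge\psi-\mathcal N(Gz)-F_A\wedge\nu,
\]
where
\[
\mathcal N(u)=\tfrac12[a\wedge a]\wedge(\psi+d\gamma)+d_{A_\ell}a\wedge d\gamma+*[a,\xi+\sigma c].
\]
The geometry is uniformly bounded, $w\geq1$ and $p>7$. So $W^{1,p}_w$ embeds in $C^0$ with a uniform constant, and on the unit ball
\[
\|\mathcal N(u)-\mathcal N(u')\|\le C(\|u\|+\|u'\|)\,\|u-u'\| .
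\]
On the same ball, the norm and the Lipschitz constant of $u\mapsto F_A\wedge\nu$ are at most $C\|\nu\|_{C^0}$.

Choose first a small $r>0$, then $\ell$ large and $\varepsilon$ small. By \eqref{err} and the contraction principle, \eqref{mon} has a solution with $\|u\|\le r$ which depends continuously on $\nu$. Let $\gamma(\nu)$ be its last component, and let $Z$ be the ball of radius $r$ in $\Gamma$. Property (1) holds because $r$ and $\varepsilon$ are small.

Now let $\nu$ be smooth and closed. Pair \eqref{mon} with $d_A(\xi+\sigma c)$ and integrate. The first term contributes zero by the Bianchi identity. Hence $d_A(\xi+\sigma c)=0$, and $A$ is an instanton. In Coulomb gauge relative to a nearby smooth connection it is smooth, by elliptic regularity.

On $\{|x|\le1\}$ the curvature $F_A$ is within $Cr$ of $F_B$ in $L^p$. For small $r$ it cannot take values in a line of $\su(2)$ at every point. So the holonomy group is $\SU(2)$.
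\end{proof}

\section{Deformation into structures of pure type $W_3$}\label{s5}

Proposition~\ref{glue} allows perturbations of $\psi$ that are small only in $C^0$. We use this freedom to make
\[
W(\psi)=\varphi(\psi)\wedge d\varphi(\psi)
\]
vanish. The question whether this equation is flexible is raised in \cite{BGM}. We need an approximation statement with parameters, and we prove it by corrugations in the spirit of Nash \cite{Na}.

\begin{pro}\label{pure}
Let $\psi_b$ be a smooth family of closed positive $4$-forms on a closed oriented $7$-manifold, where $b$ ranges over a compact finite-dimensional ball. For every $\varepsilon>0$ there are smooth exact forms $\nu_b$, depending continuously on $b$ in $C^0$, such that $\|\nu_b\|_{C^0}<\varepsilon$ and $\psi_b+\nu_b$ is of pure type $W_3$ and not parallel.
\end{pro}

\begin{proof}
We omit $b$ from the notation. All choices below are continuous in $b$, and all estimates are uniform in $b$.

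Choose finitely many coordinate balls $U_j$ and functions $\chi_j\in C^\infty_c(U_j)$ with $\sum\chi_j^2=1$. Choose functions $t_j$ on $U_j$ without critical points, such that $dt_j\pm dt_k\ne0$ on the support of $\chi_j\chi_k$ for $j\ne k$. Coordinate functions multiplied by rapidly increasing constants have this property.

The hyperplanes $\ker dt_j$ carry $\SU(3)$-structures. We orient them so that $dt_j\wedge\vol_6>0$. Let $\gamma_j$ be a real primitive unit $3$-form of type $(2,1)+(1,2)$ on $\ker dt_j$, extended by zero in the normal direction, and put $\gamma_j'=*_6\gamma_j$. Both forms lie in $\Lambda^3_{27}$.

Now replace $\psi$ by $N^4\psi$, with $N$ large, and rescale $\gamma_j,\gamma_j'$ to unit length. Put $\theta_j=Nt_j$. From here on we use the metric of the rescaled structure and its uniform H\"older norms, and we identify $7$-forms with functions. Call a tensor \emph{slow} if it is bounded and its covariant derivatives of each positive order are $O(1/N)$. The tensors $\varphi$, $\chi_j$, $d\theta_j$, $\gamma_j$, $\gamma_j'$ are slow. We write $\equiv$ for equality up to $O(1/N)$.

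Near $\psi$, the map $W:C^{1,1/2}\to C^{0,1/2}$ is smooth, with derivatives bounded independently of $N$. Let $\varphi(\psi+\nu)=\varphi+J\nu+q(\nu,\nu)+\dots$ be the pointwise Taylor expansion. Then $W(\psi)\equiv0$, and the linear and quadratic terms of $W$ are
\[
L\nu\equiv\varphi\wedge dJ\nu,\qquad Q(\nu,\nu)\equiv J\nu\wedge dJ\nu+\varphi\wedge dq(\nu,\nu).
\]
For a $1$-form $\zeta$ we have $\zeta\wedge\varphi\in\Lambda^4_7$ and $|\zeta\wedge\varphi|^2=4|\zeta|^2$. Therefore
\begin{equation}\label{lap}
L\,d(u\varphi)\equiv4\Delta u,\qquad\Delta=d^*d .
\end{equation}

Define
\[
\mu=\sum_j\chi_j\sin\theta_j\,\gamma_j,\qquad \mu'=\kappa\sum_j\chi_j\cos\theta_j\,\gamma_j' .
\]
By \eqref{lap}, we can fix $\kappa>0$, independent of $N$, so small that $u\mapsto L\,d(u(\varphi+\mu'))$ is uniformly elliptic. Since $J=-*$ on $\Lambda^4_{27}$,
\[
Jd\mu\equiv-\sum_j\chi_j|d\theta_j|\cos\theta_j\,\gamma_j',\qquad
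Jd\mu'\equiv-\kappa\sum_j\chi_j|d\theta_j|\sin\theta_j\,\gamma_j .
\]
We have $\varphi\wedge\gamma_j=\varphi\wedge\gamma'_j=0$ and $d\theta_j\wedge\gamma_j\wedge\gamma_j'=|d\theta_j|$. It follows that
\begin{gather*}
L\,d\mu\equiv L\,d\mu'\equiv0,\\
Q(d\mu,d\mu)\equiv o_1,\qquad 2Q(d\mu,d\mu')\equiv\kappa\sum_j\chi_j^2|d\theta_j|^3+o_2 .
\end{gather*}
Here $o_1$ and $o_2$ are sums of slow functions multiplied by sines and cosines of the phases $2\theta_j$ and $\theta_j\pm\theta_k$, $j\neq k$. The differentials of these phases are bounded away from zero on the supports of the coefficients. Dividing each term with phase $\theta$ by $-4|d\theta|^2$, we obtain functions $v_1,v_2$, bounded in every $C^k$, with $4\Delta v_i\equiv-o_i$.

Put $\lambda=N^{-1/3}$. For a function $u\in C^{2,1/2}$ near $0$, set
\[
\nu(u)=d\big(\lambda\mu+\lambda^2v_1\varphi+u\,(\varphi+\mu'+\lambda v_2\varphi)\big),\qquad \cW(u)=W(\psi+\nu(u)).
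\]
The choice of $v_1$ gives $\cW(0)=O(\lambda^3)$.

The linearization $\cW'(0)$ is a uniformly elliptic scalar operator of second order. Its coefficients are uniformly bounded in $C^{0,1/2}$, and its principal part has the sign of $\Delta$. Its coefficient of order zero is
\begin{align*}
\cW'(0)1&=\lambda\big(4\Delta v_2+2Q(d\mu,d\mu')\big)+O(\lambda^2)\\
&=\lambda\kappa\sum_j\chi_j^2|d\theta_j|^3+O(\lambda^2)\ \ge\ \lambda/C .
\end{align*}
By the maximum principle and the Schauder estimates, $\cW'(0):C^{2,1/2}\to C^{0,1/2}$ is invertible and $\|\cW'(0)^{-1}\|\le C/\lambda$.

The second derivative of $\cW$ is uniformly bounded, and
\[
\|\cW'(0)^{-1}\|^2\,\|\cW(0)\|=O(\lambda).
\]
For large $N$ the contraction principle therefore gives a solution of $\cW(u)=0$ with $\|u\|_{C^{2,1/2}}=O(\lambda^2)$, depending continuously on $b$. The equation is elliptic at $u$, so $u$ is smooth.

We scale back and put $\nu_b=N^{-4}\nu(u)$. Its $C^0$-norm in the original metric is $O(\lambda)$. Finally, in the rescaled metric,
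\[
d\varphi(\psi+\nu(u))=\lambda\,dJd\mu+O(\lambda^2).
\]
As $N\to\infty$, the mean value of $|dJd\mu|^2$ tends to that of $\frac12\sum\chi_j^2|d\theta_j|^4$, which is a positive constant. So the new structure is not parallel.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th1}.}
Take $\psi$, $Z$, $\varepsilon$ and the map $\nu\mapsto\gamma(\nu)$ from Proposition~\ref{glue}. Apply Proposition~\ref{pure} to the family $\psi_b=\psi+db$, $b\in Z$. The map $b\mapsto\gamma(\nu_b)$ sends $Z$ continuously to itself. By Brouwer's theorem it has a fixed point $b$. The form
\[
\psi_b+\nu_b=\psi+d\gamma(\nu_b)+\nu_b
\]
is closed, positive and homotopic to $\psi$. By Proposition~\ref{pure} it is of pure type $W_3$ and not parallel. By Proposition~\ref{glue} it admits an instanton on $P$ with holonomy $\SU(2)$. \qed

\section{Pontryagin forms of metric connections}\label{s6}

It remains to solve \eqref{an} for $D$. Prescribed Pontryagin forms on bundles of large rank were studied by Datta \cite{Da}. We need rank $7$, where a short algebraic argument is available. On $\so(7)$ we use the inner product $\langle X,X'\rangle=-\frac12\tr XX'$.

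\begin{lem}\label{alg}
Define $K:\R^7\to\so(7)$ by $\langle K_vv',v''\rangle=(2e_{567}+\Theta)(v,v',v'')$. Then $v\wedge v'\mapsto[K_v,K_{v'}]$ is an isomorphism $\Lambda^2\R^7\to\so(7)$. Moreover, the $3$-form $\langle K_v,[K_{v'},K_{v''}]\rangle$ is the split form $4e_{567}-5\Theta$.
\end{lem}

\begin{proof}
Put $f_i=e_{4+i}$. Define $L_i\in\so(3)$ by $L_if_j=\sum_k\epsilon_{ijk}f_k$, and $I_i\in\so(4)$ by $\langle I_ix,x'\rangle=\omega_i(x,x')$. Then $[L_1,L_2]=L_3$, $I_1I_2=-I_3$, $|L_i|^2=1$ and $|I_i|^2=2$.

We have $K_{f_i}=2L_i+I_i$. For $x\in\R^4$, the map $K_x$ interchanges $\R^3$ and $\R^4$, with $K_xf_j=-I_jx$. Hence
\begin{gather*}
[K_{f_1},K_{f_2}]=4L_3-2I_3,\\
[L_i,K_x]f_j=\sum_k\epsilon_{ijk}I_kx,\qquad [I_i,K_x]f_j=\delta_{ij}x+\sum_k\epsilon_{ijk}I_kx .
\end{gather*}
Also $[S,K_x]=K_{Sx}$ for anti-self-dual $S\in\so(4)$.

The bracket map sends $\Lambda^2\R^3\oplus\Lambda^2\R^4$ to $\so(3)\oplus\so(4)$. By these formulas, its transpose on this block is
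\begin{equation}\label{tp}
L_i\mapsto4f_j\wedge f_k-2\omega_i,\qquad I_i\mapsto-4f_j\wedge f_k-\omega_i,\qquad S\mapsto3S ,
\end{equation}
with $(i,j,k)$ cyclic. This map is invertible.

On the remaining block, $\sum f_i\wedge x_i$ is sent to the element which maps $f_j$ to $x_j+3(Tx)_j$. Here $(Tx)_1=I_2x_3-I_3x_2$, and cyclically. One checks that $T^2=2-T$. So $T$ has eigenvalues $1$ and $-2$, and $1+3T$ is invertible.

Finally, \eqref{tp} sends $K_{f_i}$ to $4f_j\wedge f_k-5\omega_i$, and the $3$-form vanishes on $\R^4$. This gives the last assertion.
\end{proof}

\begin{pro}\label{pont}
Let $(M,g)$ be a closed Riemannian spin $7$-manifold and $D_0$ a metric connection on $TM$. Every closed $4$-form $\Omega$ cohomologous to $\langle R_{D_0}\wedge R_{D_0}\rangle$ equals $\langle R_D\wedge R_D\rangle$ for some smooth metric connection $D$.
\end{pro}

\begin{proof}
Replacing a connection $D$ by $D+a$ changes $\langle R_D\wedge R_D\rangle$ by the differential of
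\begin{equation}\label{cs}
2\langle a\wedge R_D\rangle+\langle a\wedge d_Da\rangle+\tfrac13\langle a\wedge[a\wedge a]\rangle .
\end{equation}
By Theorem~\ref{th}(2), there is a closed split form $\rho$ on $M$. Reduce its structure group to $\mathrm{SO}(4)$, so that $\rho=4e_{567}-5\Theta$ in adapted frames. The map of Lemma~\ref{alg} is $\mathrm{SO}(4)$-equivariant, so it defines a $1$-form $K$ with values in the skew endomorphisms for the metric of this reduction. After conjugation by a bundle isometry, $K$ takes values in $\so(TM,g)$.

For large $t$ put $D'=D_0+tK$. All estimates below hold in every $C^k$. We have
\begin{equation}\label{big}
R_{D'}=\tfrac12t^2[K\wedge K]+O(t).
\end{equation}
The cubic term in \eqref{cs} is a constant multiple of $t^3\rho$, which is closed. Therefore $\Omega-\langle R_{D'}\wedge R_{D'}\rangle$ has a primitive of size $O(t^2)$. Using an embedding $(y_1,\dots,y_n):M\to\R^n$, write this primitive as $\sum_jb_j\wedge dy_j$ with $2$-forms $b_j=O(t^2)$.

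By \eqref{big} and Lemma~\ref{alg}, the pointwise linear equation $2\langle u,R_{D'}\rangle=b_1$ has a unique solution $u$, and $u=O(1)$. For $a=u\,dy_1$, the last two terms of \eqref{cs} vanish identically, and the first equals $b_1\wedge dy_1$. The curvature changes by $d_{D'}u\wedge dy_1=O(t)$, so \eqref{big} still holds for $D'+a$. We repeat this step for $j=2,\dots,n$. The resulting connection $D$ satisfies $\langle R_D\wedge R_D\rangle=\Omega$.
\end{proof}

\section{Solutions to the Strominger system in dimension $7$}

\noindent\textit{Proof of Theorem~\ref{th2}.}
Clearly (3) implies (2). Taking cohomology classes in \eqref{an} shows that (2) implies (1).

Assume (1), and let $\alpha'$ and $\Phi$ be given. Theorem~\ref{th1} provides a non-parallel cocalibrated structure $\varphi$ of pure type $W_3$ and an instanton $A$ on $P$ with holonomy $\SU(2)$. By Theorem~\ref{tFI} and the conformal invariance of the instanton equation, the structure $e^{-3\Phi/2}\varphi$ and the connection $A$ solve all three equations \eqref{ks}.

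Let $g$ and $H$ be the metric and the torsion of this structure. If $H$ vanished identically, then $\Phi$ would be constant and $\varphi$ would be parallel. So $H\not\equiv0$.

By (1), the closed form
\[
\frac{4}{\alpha'}\,dH+\tr F_A\wedge F_A
\]
is cohomologous to $\tr R\wedge R$ for the Levi-Civita connection of $g$. By Proposition~\ref{pont}, it equals $\tr R_D\wedge R_D$ for a metric connection $D$. This is \eqref{an}.

For the last assertion, an $\SU(2)$-structure on $M$ gives $TM\cong\R^3\oplus E$, where $E$ is associated with an $\SU(2)$-bundle. This bundle satisfies (1). \qed

\medskip
We finally pass to the gauge groups of the heterotic string. Let $G$ be $E_8$ or $\Spin(n)$ with $n\ge7$. Fix a subgroup $\SU(2)\subset G$ which generates $\pi_3(G)$. Normalize the trace form of $G$ so that it restricts to the one used above.

\begin{co}\label{cor}
Every principal $G$-bundle over a closed spin $7$-manifold $M$ carries a gauge field which is part of a solution of \eqref{ks} with prescribed dilaton. In particular, $TM$ carries a $\G$-instanton for some cocalibrated structure of pure type $W_3$. The Strominger system is solvable on a given $G$-bundle if and only if $[\tr R\wedge R]=[\tr F\wedge F]$ in $H^4(M;\R)$.
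\end{co}

\begin{proof}
The only non-zero homotopy group of $G$ in degrees at most $6$ is $\pi_3(G)=\Z$. So $G$-bundles over $M$ are classified by $H^4(M;\Z)$. Every such class is Poincar\'e dual to an embedded oriented $3$-manifold. Its normal bundle is spin, because $M$ and the $3$-manifold are spin, and hence it is trivial. The class is therefore pulled back from $S^4$, and the bundle reduces to $\SU(2)$. Now apply Theorems~\ref{th1}, \ref{tFI} and~\ref{th2}.
\end{proof}

\end{document}
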